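\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\mathbf{e}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\left\langle #1|#2\right\rangle}
\newcommand{\eop}{$\blacktriangleright$}

\begin{document}

\title{Zeros of the Gabor transform and a short proof of the
`certainty principle'}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A coherent state $\e_{\lambda}$ is a gaussian wave packet placed at a point
$\lambda$ of the phase plane $\Phi$. Gabor \cite{Ga} proposed to build signals
from such packets, spending one packet on each cell of a lattice $\Lambda$ with
cells of unit area. If this works, a signal that lives in a region $D$ should
need roughly as many packets as $D$ has cells.

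For a rectangle, and with prolate spheroidal functions in place of the packets,
this count was justified by Landau and Pollak \cite{LP}. Daubechies \cite{Da}
approximated localized signals by truncated frame expansions, and D\"{o}rfler
and Velasco \cite{DV} did so for general regions. A gaussian lattice frame,
however, has more than one point per unit area. At the critical density the
system is complete (Perelomov \cite{Pe}; Bargmann, Butera, Girardello and
Klauder \cite{BBGK}), but convergence of expansions is delicate, see Lyubarskii
and Seip \cite{LS}.

Palamodov \cite{P} found that the critical density is enough for a domain of any
shape, provided the density is doubled in a boundary layer of width $r$. The
additional points are the centers of the squares of the lattice, which he calls
\textit{sharp} points. His `certainty' theorem \cite[Section 10]{P} bounds the
error of approximation by the norm of the Gabor transform outside $D$ plus a
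term of order $r^{\delta}\exp(-r/e)$, uniformly in the domain. His proof, the
only one known to us, constructs the approximation. It passes through Sobolev
estimates for the Zak transform, a `relaxed' expansion with one sharp point,
expansions of order $m$ obtained by inverting Vandermonde matrices, and a
decomposition over five nested domains with $m$ chosen according to $r$.

We prove the theorem without any expansion. Take the orthogonal projection onto
the span of the given packets. The Gabor transform of the remainder is, up to a
weight, an entire function with zeros at the given points. In the boundary layer
it has too many zeros, and the maximum principle makes it small near
$\partial D$. Cauchy's formula then carries this estimate into $D$. These two
steps are Lemmas \ref{zeros} and \ref{cauchy}. They give the theorem with the
same points, the same norm and the same uniformity, and they improve the last
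term to $\exp(-r^{2}/24)$. The final section, which is not needed for this
proof, derives the relaxed expansion from Cauchy's formula as well.

The tools are classical. The passage to entire functions is due to Bargmann
\cite{Ba}. Counting zeros against growth, and dividing by the Weierstrass sigma
function, go back to \cite{BBGK,Pe}. Lemma \ref{cauchy} was suggested by
Carleman's inequality between area and boundary integrals of a holomorphic
function \cite{Ca}. For Lagrange series of the kind used in the final section,
and logarithmic bounds for their coefficients, see \cite{LS,Be,BBB}.

\section{Gabor transform and entire functions}

We identify $\Phi$ with $\mathbb{C}$ and write $\mathrm{d}z$ for area and
$B(w,\rho)$ for an open disc. For $z=p+\imath\theta$ set
\[
\e_{z}(x)\doteq 2^{1/4}\exp\left(-\pi(x-p)^{2}+2\pi\imath\theta x\right).
\]
The scalar product in $L_{2}=L_{2}(\mathbb{R})$ is linear in the first argument.
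Constants $C$ are absolute, and constants $C_{\delta}$ depend on $\delta$ only.
Plancherel's theorem gives
\[
\int\left|\ip{f}{\e_{z}}\right|^{2}\dd\theta
=2^{1/2}\int|f(x)|^{2}\exp\left(-2\pi(x-p)^{2}\right)\dd x.
\]
Integrating in $p$ and polarizing, we get
\begin{equation}
\ip{f}{h}=\int_{\Phi}\ip{f}{\e_{z}}\ip{\e_{z}}{h}\dd z,\qquad f,h\in L_{2}.
\label{par}
\end{equation}

\textbf{Definition.} As in \cite{P}, $H^{\delta}$ consists of all $f\in L_{2}$
with
\[
\|f\|_{\delta}^{2}\doteq\int_{\Phi}\left(|z|^{\delta}+1\right)
\left|\ip{f}{\e_{z}}\right|^{2}\dd z<\infty.
\]

The vector
\[
\kk_{z}\doteq\exp\left(\pi|z|^{2}/2-\pi\imath p\theta\right)\e_{z}
=2^{1/4}\exp\left(-\pi x^{2}+2\pi xz-\pi z^{2}/2\right)
\]
depends holomorphically on $z$. With any $h\in L_{2}$ we associate the functions
\begin{equation}
F(z)\doteq\ip{\kk_{z}}{h},\qquad
u(z)\doteq\left|\ip{\e_{z}}{h}\right|=|F(z)|\exp\left(-\pi|z|^{2}/2\right).
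\label{Fu}
\end{equation}
Thus $F$ is entire and $\int u^{2}\dd z=\|h\|^{2}$. The origin can be moved to
any point $w$, because the entire function
$F_{w}(\zeta)\doteq F(w+\zeta)\exp(-\pi\bar{w}\zeta-\pi|w|^{2}/2)$ satisfies
\begin{equation}
|F_{w}(\zeta)|=u(w+\zeta)\exp\left(\pi|\zeta|^{2}/2\right). \label{shift}
\end{equation}
In particular, the mean value inequality for $|F_{w}|^{2}$ gives
\begin{equation}
u(w)^{2}\leq C\int_{B(w,1)}u^{2}\dd z. \label{mean}
\end{equation}

\section{Excess of zeros}

Set
\[
\Lambda\doteq\mathbb{Z}+\imath\mathbb{Z},\qquad
\sharp\doteq(1+\imath)/2,\qquad
\Gamma\doteq\Lambda\cup(\Lambda+\sharp).
\]
Then $\Gamma$ is a square lattice with two points per unit area. If $u$ vanishes
at its points in a disc, then $u$ is small even a little way outside that disc.

\begin{lemma}
\label{zeros}Let $\rho\geq1$ and $u=0$ on $\Gamma\cap B(w,0.9\rho)$. Then for
$|z-w|=\rho$
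\[
u(z)^{2}\leq C\exp\left(-3\rho^{2}/8\right)\int_{B(z,4\rho)}u(\zeta)^{2}\dd\zeta.
\]
\end{lemma}

\textsc{Proof.} The entire function $G(t)=F_{w}((z-w)t)$ vanishes at the points
$b=(a-w)/(z-w)$, $a\in\Gamma$, for which $|b|<0.9$. The finite Blaschke product
over these points,
\[
\Pi(t)=\prod_{b}\frac{\sqrt{2}\,(t-b)}{2-\bar{b}t},
\]
has modulus one on the circle $|t|=\sqrt{2}$. The maximum principle for $G/\Pi$
gives $|G(1)|\leq|\Pi(1)|\max_{|t|=\sqrt{2}}|G(t)|$. By (\ref{shift}) this means
\begin{equation}
u(z)^{2}\leq|\Pi(1)|^{2}\exp\left(\pi\rho^{2}\right)
\max_{|\zeta-w|=\sqrt{2}\rho}u(\zeta)^{2}. \label{max}
\end{equation}
We have $\log|\Pi(1)|=\sum g(b)$, where the function
\[
g(t)=\log\frac{\sqrt{2}\,|1-t|}{|2-t|}
\]
is harmonic in the unit disc and $g(0)=-\frac{1}{2}\log2$. This is a Riemann sum
over a grid of squares of area $1/(2\rho^{2})$. The function $g$ is bounded and
Lipschitz for $|t|\leq0.9$, and only $O(\rho)$ squares meet the circle
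$|t|=0.9$. Hence, uniformly in the position of the grid,
\[
\log|\Pi(1)|=2\rho^{2}\int_{|t|<0.9}g\dd t+O(\rho)
=-0.81\,\pi\rho^{2}\log2+O(\rho).
\]
Since $\pi(1.62\log2-1)=0.386\ldots>3/8$, the factor in front of the maximum in
(\ref{max}) is at most $C\exp(-3\rho^{2}/8)$. The maximum is estimated by
(\ref{mean}), since $(1+\sqrt{2})\rho+1\leq4\rho$. \eop

\section{Division by the sigma function}

The Weierstrass function $\sigma$ of the lattice $\Lambda$ is entire, has simple
zeros at the points of $\Lambda$ and no others, and satisfies $\sigma'(0)=1$ and
\[
\sigma(z+\omega)=-\sigma(z)\exp\left(\pi\bar{\omega}z+\pi/2\right),
\qquad\omega=1,\imath.
\]
(This is the usual quasi-periodicity \cite[Ch.~XX]{WW}. The constants follow
from Legendre's relation and the symmetry $\sigma(\imath z)=\imath\sigma(z)$.)
Consequently the function
\[
s(z)\doteq\sigma(z)\exp\left(-\pi|z|^{2}/2+\pi\imath p\theta\right)
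\]
has $\Lambda$-periodic modulus. By a \textit{tile} we mean a closed unit square
with sides parallel to the axes and center in $\Lambda$. By periodicity,
$|s|\leq C$ everywhere and $|s|\geq1/C$ on the sides of all tiles.

\begin{lemma}
\label{cauchy}Let $\Omega$ be a union of finitely many tiles, and let $u$ vanish
at their centers. Then for any $\delta>1$
\[
\int_{\Omega}\frac{u(z)^{2}}{|z|^{\delta}+1}\dd z
\leq C_{\delta}\int_{\partial\Omega}u^{2}\dd\ell,
\]
where $\ell$ is the arc length.
\end{lemma}

\textsc{Proof.} The function $(F/\sigma)^{2}$ is holomorphic in a neighborhood
of $\Omega$, and its modulus is $u^{2}/|s|^{2}$. Add up its Cauchy integrals
over the boundaries of the tiles. The common sides cancel, and for almost all
$z\in\Omega$ we obtain
\begin{equation}
u(z)^{2}\leq C\int_{\partial\Omega}\frac{u(\zeta)^{2}}{|z-\zeta|}\dd\ell(\zeta).
\label{cf}
\end{equation}
The function $v(z)=|z|^{-1}(|z|^{\delta}+1)^{-1}$ is integrable over the plane,
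because $\delta>1$. Replacing both $|z|$ and $|z-\zeta|$ by the smaller of the
two shows that
\[
\frac{1}{|z-\zeta|\left(|z|^{\delta}+1\right)}\leq v(z)+v(z-\zeta).
\]
It remains to divide (\ref{cf}) by $|z|^{\delta}+1$ and integrate in $z$. \eop

\section{The `certainty' theorem}

\begin{theorem}
\label{main}Let $K\subset\Phi$ be a nonempty bounded set, $r>0$, and let $D$ be
the $r$-neighborhood of $K$. Every $f\in H^{\delta}$, $\delta>1$, has a
decomposition
\begin{equation}
f=\sum_{\lambda\in\Lambda\cap D}\alpha^{\lambda}\e_{\lambda}
+\sum_{\mu\in(\Lambda+\sharp)\cap(D\backslash K)}\omega^{\mu}\e_{\mu}+\phi_{r}
\label{dec}
\end{equation}
in which
\begin{equation}
\|\phi_{r}\|\leq
\left(\int_{\Phi\backslash D}\left|\ip{f}{\e_{z}}\right|^{2}\dd z\right)^{1/2}
+C_{\delta}\exp\left(-r^{2}/24\right)\|f\|_{\delta}. \label{est}
\end{equation}
The constant $C_{\delta}$ is independent of $f$, $K$ and $r$.
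\end{theorem}

\textbf{Remark.} We have $r/e-r^{2}/24<1$ for all $r$. Hence for any $r_{0}>0$
and all $r\geq r_{0}$
\[
\exp\left(-r^{2}/24\right)\leq e\,r_{0}^{-\delta}\,r^{\delta}\exp(-r/e),
\]
so that (\ref{est}) contains the estimate of \cite{P}. The neighborhood $D$ may
be taken open or closed.

\textsc{Proof of Theorem.} Let the two finite sums in (\ref{dec}) form the
orthogonal projection of $f$ onto the span of the Gabor functions occurring
there. Take $h=\phi_{r}$ in (\ref{Fu}). Then $\ip{f}{h}=\|h\|^{2}$ and
\begin{equation}
u=0\quad\text{on }\Lambda\cap D\text{ and on }\Gamma\cap(D\backslash K).
\label{van}
\end{equation}
Since $\|h\|\leq\|f\|\leq\|f\|_{\delta}$, we may assume that $r\geq20$. Set
\[
d(z)=\mathrm{dist}(z,K),\qquad S=\left\{z:\;|d(z)-r|\leq1\right\}.
\]

First we estimate $u$ in the strip $S$. From a point $z\in S$ move the distance
$\rho=r/2$ towards a nearest point of the closure of $K$. We arrive at a point
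$w$ with $d(w)=d(z)-\rho$, so that $|d(w)-\rho|\leq1$. Hence $0<d<r$ in the disc
$B(w,\rho-1)$, and this disc lies in $D\backslash K$. As $0.9\rho\leq\rho-1$,
Lemma \ref{zeros} and (\ref{van}) give
\begin{equation}
u(z)^{2}\leq C\exp\left(-3r^{2}/32\right)\int_{B(z,2r)}u(\zeta)^{2}\dd\zeta,
\qquad z\in S. \label{strip}
\end{equation}

Next let $\Omega$ be the union of the tiles with centers in $D$. Any point of
$\partial\Omega$ or of $D\backslash\Omega$ satisfies $d\leq r+1$. It also
belongs to a tile whose center is not in $D$, and so satisfies $d\geq r-1$. Thus
both sets lie in $S$. Let $\nu$ be the sum of the arc length on $\partial\Omega$
and the area on $D\backslash\Omega$. Since $\partial\Omega$ consists of sides of
tiles, $\nu(B(\zeta,2r))\leq Cr^{2}$ for every $\zeta$. By Lemma \ref{cauchy},
inequality (\ref{strip}) and Fubini's theorem,
\begin{align*}
\int_{D}\frac{u(z)^{2}}{|z|^{\delta}+1}\dd z
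&\leq C_{\delta}\int u^{2}\dd\nu
\leq C_{\delta}\,r^{2}\exp\left(-3r^{2}/32\right)\|h\|^{2}\\
&\leq C_{\delta}\exp\left(-r^{2}/12\right)\|h\|^{2}.
\end{align*}

Finally, split the integral (\ref{par}) into the parts over $\Phi\backslash D$
and over $D$, and apply the Cauchy--Schwarz inequality to each:
\[
\|h\|^{2}=\ip{f}{h}\leq
\left(\int_{\Phi\backslash D}\left|\ip{f}{\e_{z}}\right|^{2}\dd z\right)^{1/2}\|h\|
+\|f\|_{\delta}\left(\int_{D}\frac{u(z)^{2}\dd z}{|z|^{\delta}+1}\right)^{1/2}.
\]
The last two estimates give (\ref{est}). \eop

\section{Expansion with one sharp point}

We turn to the relaxed expansion \cite[Sections 6 and 7]{P} over the set
$\Lambda^{\sharp}\doteq\Lambda\cup\{\sharp\}$. Here the index needs a comment.
In \cite{P} the norm is printed with the weight $|z|^{\delta}+1$, but $\delta$
is used as an order of Sobolev smoothness; for instance, $H^{2}$ is identified
there with the domain of the harmonic oscillator. That usage corresponds to the
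weight $|z|^{2\delta}+1$. Theorem \ref{main} holds for the printed norm, hence
under both readings. For the expansion, smoothness greater than one means
$\delta>2$ in the printed notation, which we keep. Remark 2 shows that this
range cannot be enlarged.

In this section we also use Bargmann's theorem \cite{Ba}: every entire function
$F$ with $\int|F|^{2}\exp(-\pi|z|^{2})\dd z<\infty$ has the form (\ref{Fu}) for
some $h\in L_{2}$.

\begin{theorem}
\label{rel}For every $f\in H^{\delta}$, $\delta>2$, there is exactly one
sequence $\gamma(f)\in l_{2}(\Lambda^{\sharp})$ such that
$f=\sum\gamma^{\lambda}(f)\e_{\lambda}$ in $L_{2}$. It depends linearly on $f$,
and
\begin{equation}
\sum_{\Lambda^{\sharp}}\left|\gamma^{\lambda}(f)\right|^{2}
\leq C_{\delta}\|f\|_{\delta}^{2}. \label{l2}
\end{equation}
\end{theorem}

\textsc{Proof.} Since
$|\ip{\e_{\lambda}}{\e_{\mu}}|=\exp(-\pi|\lambda-\mu|^{2}/2)$, Schur's test
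shows that $Tc=\sum c^{\lambda}\e_{\lambda}$ is a bounded operator
$l_{2}(\Lambda^{\sharp})\rightarrow L_{2}$. Fix $z\notin\Lambda^{\sharp}$ and
integrate the $L_{2}$-valued meromorphic function
\[
\zeta\mapsto\frac{\kk_{\zeta}}{\sigma(\zeta)}
\left(\frac{1}{\zeta-z}-\frac{1}{\zeta-\sharp}\right)
\]
over the boundary of the square $[-n-1/2,n+1/2]^{2}$, $n\in\mathbb{N}$. The
factor $\kk_{\zeta}/\sigma(\zeta)=\e_{\zeta}/s(\zeta)$ is bounded there and the
other factor is $O(n^{-2})$, so the integral tends to zero. The residue theorem
gives $\e_{z}=\sum c^{\lambda}(z)\e_{\lambda}$, where
\[
c^{\sharp}(z)=\frac{s(z)}{s(\sharp)},\qquad
c^{\lambda}(z)=\varepsilon_{\lambda}s(z)
\left(\frac{1}{z-\lambda}+\frac{1}{\lambda-\sharp}\right),\quad\lambda\in\Lambda,
\]
and $\varepsilon_{\lambda}=\lim_{\zeta\rightarrow\lambda}(\zeta-\lambda)/s(\zeta)$.
Periodicity of $|s|$ implies $|\varepsilon_{\lambda}|=\varepsilon_{0}=1$ and
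$|s(z)|\leq C\,\mathrm{dist}(z,\Lambda)$. Therefore
\[
|c^{\lambda}(z)|\leq C
\begin{cases}
(1+|z-\lambda|)^{-1}+(1+|\lambda|)^{-1}, & |\lambda|\leq2|z|+2,\\
(1+|z|)\,|\lambda|^{-2}, & |\lambda|>2|z|+2,
\end{cases}
\]
and $\sum|c^{\lambda}(z)|^{2}\leq C\log(2+|z|)$. The function
$\log(2+|z|)/(|z|^{\delta}+1)$ is integrable over the plane. By the
Cauchy--Schwarz inequality the integral
\[
\gamma(f)\doteq\int_{\Phi}\ip{f}{\e_{z}}c(z)\dd z
\]
converges absolutely in $l_{2}$ and satisfies (\ref{l2}). By (\ref{par}) we have
$T\gamma(f)=\int\ip{f}{\e_{z}}\e_{z}\dd z=f$.

To prove uniqueness, suppose $Tb=0$. For $\lambda\in\Lambda\backslash\{0\}$
choose $h$ with $F(z)=\sigma(z)/(z(z-\lambda))$, that is,
$\ip{\e_{z}}{h}=s(z)/(z(z-\lambda))$. The equation $\ip{Tb}{h}=0$ has only three
terms, and after multiplication by $\lambda$ it reads
\[
\frac{b^{\lambda}}{\varepsilon_{\lambda}}
=b^{0}+b^{\sharp}s(\sharp)\left(\frac{1}{\sharp}+\frac{1}{\lambda-\sharp}\right).
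\]
A sequence $A+A'/(\lambda-\sharp)$ is square summable only if $A=A'=0$. Hence
$b^{\sharp}=b^{0}=0$, and then $b=0$. \eop

\textbf{Remark 1.} The coefficient $\gamma^{\sharp}$ is the sharp Poisson
functional of \cite{P}. Indeed, let
$\mathcal{P}f=\sum_{q\in\mathbb{Z}}(-1)^{q}f(q+1/2)$. The sums
$\sum_{q}|\e_{z}(q+1/2)|$ are bounded uniformly in $z$, and for $z\in\Lambda$
the terms $q$ and $2p-1-q$ of $\mathcal{P}\e_{z}$ cancel. So
$\mathcal{P}\kk_{z}/\sigma(z)$ is entire and bounded on the sides of the tiles,
hence constant. This means
$\mathcal{P}\e_{z}=c^{\sharp}(z)\mathcal{P}\e_{\sharp}$, where
$\mathcal{P}\e_{\sharp}=\imath2^{1/4}\sum\exp(-\pi q^{2})$. For $\delta>2$ the
function $\ip{f}{\e_{z}}$ is integrable, and integration against it gives
$\gamma^{\sharp}(f)=\mathcal{P}f/\mathcal{P}\e_{\sharp}$ for the continuous
representative of $f$.

\textbf{Remark 2.} The inequality (\ref{l2}) fails for $0<\delta\leq2$. Write
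$\sigma=\sum_{n\geq1}a_{n}\psi_{n}$, where the monomials
$\psi_{n}=(\pi^{n}/n!)^{1/2}z^{n}$ are orthonormal for the weight
$\exp(-\pi|z|^{2})$. Define $f_{N}$ and $A_{N}$ by
\[
\ip{\kk_{z}}{f_{N}}=\sum_{n=1}^{N}\frac{a_{n}}{n}\psi_{n}(z),\qquad
A_{N}=\sum_{n=1}^{N}\frac{|a_{n}|^{2}}{n}.
\]
Theorem \ref{rel} applies to $f_{N}$, and the formula for $\gamma$ gives
$s(\sharp)\gamma^{\sharp}(f_{N})=A_{N}$. From $|z|^{\delta}\leq|z|^{2}+1$ we get
$\|f_{N}\|_{\delta}^{2}\leq3A_{N}$. Thus (\ref{l2}) would make $A_{N}$ bounded.
But $\pi A_{N}$ tends to $\int|s(z)/z|^{2}\dd z$, which is infinite because
$|s|$ is periodic.

\end{document}
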